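\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage[noadjust]{cite}
\usepackage{amsmath,amsthm,amssymb,algorithm,algorithmic}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\title{A Short Proof of Strong Secrecy on the Erasure Wiretap Channel for Large-Girth LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subramanian, Thangaraj, Bloch and McLaughlin built irregular low-density parity-check (LDPC) codes by randomly splitting the vertices of Ramanujan graphs. They proved that, if all variable degrees are at least three, the expected bit-error probability at block-length $n$ is $\mathcal{O}(\exp(-c_1n^{c_2}))$ on every erasure channel below the density evolution threshold. We give a short proof of this theorem for the same ensemble. If every vertex chooses independently how to split, density evolution is exact up to a depth set by the girth. The original ensemble is this independent one conditioned on an event of inverse-polynomial probability, so its failure probability is larger by at most a polynomial factor. No counting of computation trees is needed. The argument bounds the block-error probability directly, and strong secrecy of the dual codes follows.
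\end{abstract}

\section{Introduction}
Information-theoretic secrecy goes back to Shannon~\cite{Shannon}, who studied how Alice can send a message $S$ to Bob while hiding it from an eavesdropper, Eve. Wyner~\cite{Wyner} showed that noise in Eve's observation $Z^n$ can take the place of a shared key. His criterion was that $\frac1n\mathbb{I}(S;Z^n)$ should tend to zero. \emph{Strong secrecy}~\cite{MaurerWolf} asks the same of $\mathbb{I}(S;Z^n)$ itself.

On the binary erasure wiretap channel BEWC($\xi$), Bob receives every bit, while Eve listens through a binary erasure channel BEC($\xi$). Thangaraj, et al.~\cite{Thangaraj} obtained secrecy in Wyner's sense on this channel from the duals of LDPC codes. Suresh, et al.~\cite{Suresh} bounded the leakage by a block-error probability and reached strong secrecy for a smaller range of $\xi$. Subramanian, et al.~\cite{STBM} extended strong secrecy to all $\xi>1-\epsilon_\mathrm{th}$, where $\epsilon_\mathrm{th}$ is the threshold of a degree distribution pair (DDP) with variable degrees at least three. Their main theorem is a stretched-exponential error bound for an ensemble of logarithmic girth.

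The difficulty in that theorem is that the number of nodes of each degree is prescribed. The degrees in a decoding neighbourhood are therefore dependent, and density evolution need not be exact even if the neighbourhood is a tree. The proof in~\cite{STBM} computes the probability of every possible tree and shows that it is at most $1+o(1)$ times its value under independent degrees. Mandal, et al.~\cite{Mandal} recently used a neighbourhood comparison of this kind for quantum message passing. Pradhan, et al.~\cite{PST,PTS} avoid the dependence by using protograph codes. Their theorems concern different codes and the threshold of a protograph, and so do not give the theorem of~\cite{STBM}.

We keep the codes of~\cite{STBM} and replace the tree-by-tree comparison with one use of the inequality
\begin{equation}
\mathbb{P}(F\mid A)\le \mathbb{P}(F)/\mathbb{P}(A). \label{eq:cond}
\end{equation}
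Here $\mathbb{P}$ splits the vertices of a fixed regular graph independently, $F$ is decoding failure, and $A$ is the event that the degree counts come out exactly right. The factor $1/\mathbb{P}(A)$ is at most polynomial in $n$, and a stretched exponential absorbs it.

The tools are classical. The lower bound on $\mathbb{P}(A)$ comes from the method of types~\cite[Sec.~11.1]{CoverThomas}, and conditioning is used in the same way in the Poisson approximation for balls and bins~\cite[Sec.~5.4]{MU}. The calculation on a tree with independent degrees is the usual derivation of density evolution~\cite{LMS,MCT}. Our contribution is the observation that conditioning, applied to the graph before it is split, removes the need for the counting argument of~\cite{STBM}. We know of no earlier proof of the theorem along these lines. We quote only the two results needed to define the codes, namely Dirichlet's theorem and the existence of the graphs of~\cite{LPS}. Everything else is proved here.

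Section~\ref{sec:coset} connects leakage to decoding failure. Section~\ref{sec:de} describes the decoder and the decay of density evolution. Section~\ref{sec:girth} recalls the construction, states the theorem and compares the two proofs. The appendices prove the decay estimate and the theorem.

\section{Coset Coding and Information Leakage}\label{sec:coset}
Let $C$ be a binary linear code of length $n$, given by a Tanner graph. We write $P_b^\mathrm{MP}(C,\epsilon)$ and $P_B^\mathrm{MP}(C,\epsilon)$ for its bit-error and block-error probabilities on BEC($\epsilon$) when message passing (MP) is run to completion. Clearly $P_b^\mathrm{MP}\le P_B^\mathrm{MP}$.

In coset coding with $C^\perp$, the message $S$ names a coset of $C^\perp$, and Alice sends a uniformly random word $X^n$ of that coset. Bob reads off the coset, so the message rate is the rate of $C$. The following is a form of the leakage bound of~\cite{Suresh}. It is used only for the application to secrecy.

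\begin{lemma}\label{lem:leak}
Coset coding with $C^\perp$ on BEWC($\xi$) satisfies
\[
\mathbb{I}(S;Z^n)\le n\,P_B^\mathrm{MP}(C,1-\xi).
\]
\end{lemma}
\begin{IEEEproof}
The set $J$ of positions that Eve sees is independent of $(S,X^n)$ and is distributed as the erasure set of BEC($1-\xi$). Thus $\mathbb{I}(S;Z^n)=\sum_J\mathbb{P}(J)\,\mathbb{I}(S;X_J)$. Suppose that the decoder of $C$ corrects the erasure set $J$. Then no nonzero word supported in $J$ belongs to $C=(C^\perp)^\perp$, so $C^\perp$ projects onto $\{0,1\}^J$. Hence $X_J$ is uniform whatever the coset, and $\mathbb{I}(S;X_J)=0$. For every other $J$ we use $\mathbb{I}(S;X_J)\le n$.
\end{IEEEproof}

\section{Density Evolution on the BEC}\label{sec:de}
\subsection{The Message Passing Decoder}
Variable nodes are on the left of a Tanner graph and check nodes on the right. For an edge $e$, let $L(e)$ and $R(e)$ be the sets of \emph{other} edges at its left and right ends. Let $U_0(e)$ be the indicator that the channel erases the bit at the left end of $e$. The indicators $W_t(e)$ and $U_t(e)$ that the check-to-variable and variable-to-check messages on $e$ are erasures obey, for $t\ge0$,
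\begin{align}
W_t(e)&=1-\prod_{f\in R(e)}\bigl(1-U_t(f)\bigr),\label{eq:check}\\
U_{t+1}(e)&=U_0(e)\prod_{f\in L(e)}W_t(f).\label{eq:var}
\end{align}
A bit that is never recovered was erased by the channel and receives only erasures, so it also sends only erasures. The event $F$ of block error therefore satisfies
\begin{equation}
F\subseteq\bigcup_e\{U_t(e)=1\}\qquad\text{for every }t\ge0.\label{eq:union}
\end{equation}
A union bound over messages is also used in~\cite{PTS}.

\subsection{Double-Exponential Decay}
A DDP consists of polynomials $\lambda(x)=\sum_i\lambda_ix^{i-1}$ and $\rho(x)=\sum_j\rho_jx^{j-1}$. The rational numbers $\lambda_i$ and $\rho_j$ are the fractions of edges with left degree $i$ and right degree $j$, respectively. We write $l_\mathrm{min}$ for the least left degree. Density evolution is the recursion
\[
x_0=\epsilon,\qquad x_{t+1}=\epsilon\,\lambda\bigl(1-\rho(1-x_t)\bigr),
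\]
and $\epsilon_\mathrm{th}=\sup\{\epsilon\in[0,1]:x_t\to0\}$. Each $x_t$ is nondecreasing in $\epsilon$, so $x_t\to0$ for all $\epsilon<\epsilon_\mathrm{th}$. The speed of convergence is well known~\cite{Lentmaier,STBM}.

\begin{lemma}\label{lem:decay}
If $b=l_\mathrm{min}-1\ge2$ and $\epsilon<\epsilon_\mathrm{th}$, there is a $t_0$ such that $x_t\le\exp(-b^{\,t-t_0})$ for all $t\ge t_0$.
\end{lemma}
\begin{IEEEproof}
The standard argument is given in Appendix~\ref{app:decay}.
\end{IEEEproof}

\section{Large-Girth Codes}\label{sec:girth}
\subsection{Graphs of Logarithmic Girth}
We write $g(G)$ for the girth of a graph $G$. The construction starts from the Ramanujan graphs of Lubotzky, et al.~\cite{LPS}.

\begin{theorem}[{\cite[Thm.~4.2.2]{DSV}}]\label{thm:lps}
For distinct odd primes $p,q$ with $q>2\sqrt p$, there is a $(p+1)$-regular graph $X^{p,q}$ of girth at least $2\log_pq$. It is either bipartite with $q(q^2-1)$ vertices or non-bipartite with $q(q^2-1)/2$ vertices.
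\end{theorem}

Only large $q$ matter below. We take $q>p$, so that these graphs are simple. Two operations are applied to them. The \emph{double cover} of $G$ has vertex set $V(G)\times\{0,1\}$, and joins $(v,0)$ to $(w,1)$ whenever $v$ and $w$ are adjacent in $G$. To \emph{split} a vertex, we partition its edges into blocks and replace it by one new vertex for each block.

\begin{lemma}[see also~\cite{STBM}]\label{lem:girth}
Neither operation decreases the girth of a simple graph.
\end{lemma}
\begin{IEEEproof}
Map each vertex of the new graph to the vertex it came from. This map preserves adjacency and sends distinct neighbours of a vertex to distinct vertices. A cycle is therefore mapped to a closed walk of the same length that never immediately reverses a step. Such a walk contains a cycle.
\end{IEEEproof}

\subsection{Construction of the Ensemble}
Algorithm~\ref{alg} is Algorithm~5 of~\cite{STBM}. There, the labels in Step~\ref{step:label} are assigned by permuting each side at random and cutting it into intervals of the prescribed lengths, which gives the same distribution.

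\begin{algorithm}
\caption{The large-girth $(\lambda,\rho)$ ensemble of~\cite{STBM}.}\label{alg}
\begin{algorithmic}[1]
\STATE Take $k$ to be the least common multiple of the degrees in $(\lambda,\rho)$, and $a$ the least common denominator of the $\lambda_i$ and $\rho_j$. Fix the least odd prime of the form $p=sak-1$. It exists by Dirichlet's theorem that a residue class coprime to its modulus contains infinitely many primes.
\STATE For a prime $q>p$, take $X^{p,q}$ if it is bipartite and its double cover otherwise. Split every vertex into $sa$ vertices of degree $k$, in any deterministic or random way. Call the result $G$ and order its edges. Each side of $G$ has $m=saq(q^2-1)/2$ vertices.
\STATE\label{step:label} Label the vertices of $G$ uniformly at random, subject to exactly $m\lambda_i$ left vertices having label $i$ and exactly $m\rho_j$ right vertices having label $j$, for all $i,j$.
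\STATE\label{step:split} Split each vertex with label $d$ by cutting its $k$ edges, in order, into blocks of size $d$. The result is the Tanner graph of $C_n$.
\end{algorithmic}
\end{algorithm}

We call $G$ the \emph{base graph}. The code $C_n$ has DDP $(\lambda,\rho)$ and length $n=km\sum_i\lambda_i/i$. By Thm.~\ref{thm:lps} and Lemma~\ref{lem:girth},
\begin{equation}
m\le n=\Theta(q^3),\qquad g(G)\ge2\log_pq,\label{eq:params}
\end{equation}
and the Tanner graph has girth at least $g(G)$.

\subsection{Error Probability and Strong Secrecy}
The bit-error bound in the next statement is the main theorem of~\cite{STBM}.

\begin{theorem}\label{thm:main}
Let $(\lambda,\rho)$ be a DDP with $l_\mathrm{min}\ge3$, let $(C_n)$ be given by Algorithm~\ref{alg}, and put $c_2=\frac16\log_p(l_\mathrm{min}-1)>0$. For every $\epsilon<\epsilon_\mathrm{th}$ there is a $c_1>0$ such that
\[
\mathbb{E}P_b^\mathrm{MP}(C_n,\epsilon)\le\mathbb{E}P_B^\mathrm{MP}(C_n,\epsilon)=\mathcal{O}\bigl(\exp(-c_1n^{c_2})\bigr).
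\]
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:main}.
\end{IEEEproof}

\begin{corollary}
Let $l_\mathrm{min}\ge3$ and $\xi>1-\epsilon_\mathrm{th}$, and take $c_1,c_2$ from Thm.~\ref{thm:main} with $\epsilon=1-\xi$. With probability tending to one over the choice of $C_n$, coset coding with $C_n^\perp$ on BEWC($\xi$) has $\mathbb{I}(S;Z^n)\le\exp(-c_1n^{c_2}/2)$.
\end{corollary}
\begin{IEEEproof}
By Lemma~\ref{lem:leak} and Thm.~\ref{thm:main}, the expected leakage is $\mathcal{O}(n\exp(-c_1n^{c_2}))$. Apply Markov's inequality.
\end{IEEEproof}

\subsection{Discussion}
\subsubsection{Comparison With the Original Proof}
The proof in~\cite[Appendix~B]{STBM} introduces a tree ensemble and counts the permutations that produce each computation tree. It then estimates the resulting ratios of factorials, bounds the size of the trees, restricts their depth so that they have $o(\sqrt n)$ nodes, and evaluates a limit. Inequality~\eqref{eq:cond} and the location of the mode of a multinomial distribution replace all of these steps. The price is a polynomial factor where that proof has $1+o(1)$, and the statement of the theorem does not see the difference.

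It matters that the independent choices are made on the base graph. The length and rate of the code then become random, but its edge set stays fixed and every outcome has large girth. This is why we count erased edges instead of erased bits.

\subsubsection{Other Base Graphs}
The finite-length bound behind Thm.~\ref{thm:main}, Proposition~\ref{prop} below, holds for any regular base graph and any depth $t<g(G)/4$. With Lemmas~\ref{lem:leak} and~\ref{lem:decay}, it shows that the expected leakage vanishes for $\xi>1-\epsilon_\mathrm{th}$ as soon as $(l_\mathrm{min}-1)^{g(G)/4}/\log n\to\infty$. A girth of a large enough multiple of $\log\log n$ is thus sufficient, as shown for regular codes in~\cite{STBM}.

\section{Conclusion and Future Directions}
The large-girth ensemble of Subramanian, et al.\ is an ensemble with exact density evolution, conditioned on an event of inverse-polynomial probability. Their error bound and the strong secrecy of the dual codes follow from this fact and the double-exponential decay of density evolution.

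The assumption $l_\mathrm{min}\ge3$ is needed only for that decay. Protograph ensembles can retain it in the presence of degree-two variable nodes~\cite{PTS}. It may be worth applying the same conditioning to random multi-edge-type ensembles with this property.

\appendices
\section{Proof of Lemma~\ref{lem:decay}}\label{app:decay}
Let $r$ be the largest right degree. On $[0,1]$ we have $\lambda(x)\le x^b$ and, by Bernoulli's inequality, $1-\rho(1-x)\le rx$. Hence $x_{t+1}\le(rx_t)^b$. Since $b+2\le2b$, this gives
\[
r^2x_{t+1}\le(r^2x_t)^b.
\]
As $x_t\to0$, some $t_0$ has $r^2x_{t_0}\le\exp(-1)$. By induction, $x_t\le r^2x_t\le\exp(-b^{\,t-t_0})$ for $t\ge t_0$.\hfill\IEEEQED

\section{Proof of Thm.~\ref{thm:main}}\label{app:main}
Let $D$ be the total number of nonzero coefficients of $\lambda$ and $\rho$.

\begin{proposition}\label{prop}
Let $G$ be a simple $k$-regular bipartite graph with ordered edges and $m$ vertices on each side. Suppose that all degrees in $(\lambda,\rho)$ divide $k$ and that all $m\lambda_i$ and $m\rho_j$ are integers. Let $C$ be the random code obtained from $G$ by Steps~\ref{step:label} and~\ref{step:split} of Algorithm~\ref{alg}. For every $\epsilon\in[0,1]$ and every integer $t\ge0$ with $4t<g(G)$,
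\[
\mathbb{E}P_B^\mathrm{MP}(C,\epsilon)\le km\,(m+1)^D\,x_t.
\]
\end{proposition}

To deduce the theorem, put $b=l_\mathrm{min}-1$ and let $t$ be the largest integer strictly below $\frac12\log_pq$. By~\eqref{eq:params}, $4t<g(G)$ and $b^t\ge q^{3c_2}/b=\Omega(n^{c_2})$. Proposition~\ref{prop} and Lemma~\ref{lem:decay} give a constant $c>0$ such that, for all large $n$ and every choice of the edge-ordered base graph,
\[
\mathbb{E}\bigl(P_B^\mathrm{MP}(C_n,\epsilon)\mid G\bigr)\le k(n+1)^{D+1}\exp(-cn^{c_2}).
\]
Averaging over $G$ proves Thm.~\ref{thm:main} with any $c_1\in(0,c)$.

\begin{IEEEproof}[Proof of Proposition~\ref{prop}]
Replace Step~\ref{step:label} by \emph{independent} labels: a left vertex gets label $i$ with probability $\lambda_i$, and a right vertex gets label $j$ with probability $\rho_j$. Split as in Step~\ref{step:split}. Whatever the labels, the edges of the Tanner graph are the $km$ edges of $G$. To model the channel, give each left vertex of $G$ its own $k$ independent Bernoulli($\epsilon$) coins, and let the $h$th coin decide whether the bit of its $h$th block is erased. Spare coins are ignored. We call the label and any coins of a vertex its \emph{data}. In the rest of the proof, $\mathbb{P}$ refers to this experiment.

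\emph{1) Density evolution is exact.} Fix an edge $e$, with left end $u$ in $G$. The girth of $G$ is even, hence at least $4t+2$, so the vertices of $G$ within distance $2t$ of $u$ induce a tree. Root it at $u$, discard the branch through $e$, and regard $e$ as the upward edge of $u$. This tree does not depend on the data. We prove the following by induction on $\tau=0,\dots,t$:
\begin{quote}
On the upward edge of a vertex at depth $2(t-\tau)$, the message $U_\tau$ has mean $x_\tau$ and depends only on the data of that vertex and its descendants.
\end{quote}
For $\tau=0$, the message is one of the coins of the vertex, selected by its label, and has mean $\epsilon$.

Assume the claim for some $\tau<t$, and consider a right vertex at depth $2(t-\tau)-1$. Its $k-1$ children have disjoint subtrees, so their messages $U_\tau$ are independent of each other and of its label. If its label is $j$, exactly $j-1$ of them enter~\eqref{eq:check}. Its upward message $W_\tau$ thus depends only on the data in its subtree and has mean
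\[
w=\sum_j\rho_j\bigl(1-(1-x_\tau)^{j-1}\bigr)=1-\rho(1-x_\tau).
\]
In the same way, the messages $W_\tau$ from the children of a left vertex at depth $2(t-\tau)-2$ are independent of each other and of its data. By~\eqref{eq:var}, its upward message $U_{\tau+1}$ depends only on the data in its subtree and has mean $\epsilon\sum_i\lambda_iw^{i-1}=x_{\tau+1}$. This completes the induction.

Taking $\tau=t$ gives $\mathbb{P}(U_t(e)=1)=x_t$. By~\eqref{eq:union},
\begin{equation}
\mathbb{P}(F)\le km\,x_t.\label{eq:F}
\end{equation}

\emph{2) The prescribed counts are not rare.} Let $A$ be the event that the label counts are those prescribed in Step~\ref{step:label}. Let $i$ range over the degrees with $\lambda_i>0$. The left labels have counts $(n_i)$, where $\sum_in_i=m$, with probability
\[
m!\prod_i\frac{\lambda_i^{n_i}}{n_i!}=\frac{m!}{m^m}\prod_i\frac{(m\lambda_i)^{n_i}}{n_i!}.
\]
Raising $n_i$ by one multiplies the $i$th factor of the last product by $m\lambda_i/(n_i+1)$, so this factor is largest at $n_i=m\lambda_i$. The same holds for the right labels, which are independent of the left ones. The prescribed counts are therefore a most likely outcome among at most $(m+1)^D$ possible lists of counts, and
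\begin{equation}
\mathbb{P}(A)\ge(m+1)^{-D}.\label{eq:A}
\end{equation}

\emph{3) Conditioning.} All labellings in $A$ have the same probability $\prod_i\lambda_i^{m\lambda_i}\prod_j\rho_j^{m\rho_j}$, and the coins are independent of the labels. Conditioned on $A$, the experiment is therefore exactly that of drawing $C$ and using it on BEC($\epsilon$). By~\eqref{eq:cond}, \eqref{eq:F} and~\eqref{eq:A},
\[
\mathbb{E}P_B^\mathrm{MP}(C,\epsilon)=\mathbb{P}(F\mid A)\le km\,(m+1)^D\,x_t,
\]
as claimed.
\end{IEEEproof}

\end{document}
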